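\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title[On the nodes and cusps of a general branch curve]
{On the nodes and cusps of the branch curve of a general projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Ciliberto and Flamini
that a general projection of a surface to the plane is branched along an
irreducible curve whose singular points are nodes and cusps.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

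Enriques \cite{En} and other classical geometers took it for granted that
a general projection of a complex surface to the plane has a branch curve
with no singularities other than nodes and cusps. V.~S.~Kulikov and
Vik.~S.~Kulikov \cite{KK} proved this after a Veronese re-embedding of the
surface. Ciliberto and Flamini \cite{CF} removed that restriction and
obtained the following two results (the terminology is explained in
\S\ref{S:proj}).

\begin{theorem}\label{thm:one}
Let $\Sigma\subset\Pp^r$ be an irreducible projective surface, not a plane,
which is either smooth or a general surface of $\Pp^4$. A general projection
$\Sigma\to\Pp^2$ has a smooth, irreducible ramification curve and an
irreducible branch curve. Each singular point of the branch curve is either
a node, over which the ramification consists of two simple points, or an
ordinary cusp, over which it consists of one double point.
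\end{theorem}

\begin{theorem}\label{thm:two}
The same conclusions hold when a surface $\Sigma\subset\Pp^3$ with ordinary
singularities, not a plane, is projected from a general point $p$. The nodes
correspond to the bitangent lines through $p$, none of which is tritangent.
The cusps correspond to the asymptotic tangent lines through $p$, all of
which are simple.
\end{theorem}

The aim of this note is to derive both theorems from one first-order
computation. The fibre of the ramification curve over a point of the plane
is the spectrum of a finite algebra $A$, and the slope of the branch curve
defines an element $m\in A$. By moving the projection and differentiating
once, we show that
\[
A=\C\cdot 1+\C\cdot m.
\]
This equality contains all the local assertions. It gives $\dim A\leq 2$;
if $A=\C\times\C$ it says that two branches have different slopes, so that
they form a node; and if $A=\C[t]/(t^2)$ it says that the slope has nonzero
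derivative, so that the branch is an ordinary cusp.

The proof in \cite{CF} bounds the multiplicity of the branch curve by the
theory of foci. It then recognizes nodes and cusps by separate arguments,
involving planar and parabolic points, the dual surface and the
classification of developable surfaces. Irreducibility comes from the
nefness of adjoint divisors, and the General Projection Theorem for maps to
$\Pp^3$ is needed to pass from Theorem~\ref{thm:two} to
Theorem~\ref{thm:one}. None of these tools is used here. Besides calculus and
basic facts on surfaces, we need only generic smoothness and the Hodge index
theorem.

The local assertions can also be approached through general theories of
projections: Mather's transversality theorem and theory of stable maps
\cite{Ma} (see also \cite{AO}, \cite{BK}), the aligned Hilbert schemes of
Gruson and Peskine \cite{GP}, and Ran's deformation theory of filling
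secants \cite{Ra}. We use no result from these papers, but our argument
belongs to their circle of ideas. The equality above is a concrete form of
Mather's infinitesimal stability. The closest antecedent of its proof is the
work of Beheshti and Eisenbud on projections of a smooth variety to a space
of larger dimension. The idea of following a special fibre as the centre
moves, and then using that a subspace stable under multiplication by linear
functions is a submodule, is taken from \cite[\S 3]{BE1} and
\cite[\S 3]{BE2}, and has its origin in \cite{Ma}. Our contribution is to
apply this idea directly to the slope. This dispenses with multijet
transversality, Hilbert schemes, cohomology and normal forms of stable
germs, and treats the singular surfaces together with the smooth ones.

That irreducibility follows from the local structure is also known: see
\cite[Proposition~1]{Ku2} for a proof by fundamental groups. We deduce it
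from the self-intersection formula for the ramification curve and the Hodge
index theorem, a combination used in \cite{Ku1} for Chisini's conjecture.

In \S\ref{S:proj} we fix notation and discard some special centres by
counting dimensions. In \S\ref{S:branch} we reduce the theorems to the
equality $A=\C\cdot1+\C\cdot m$, which is proved in \S\ref{S:moving}. The
pieces are assembled in \S\ref{S:proofs}.

\section{The surfaces and their projections}\label{S:proj}

\subsection{Singularities}
Two kinds of singular surfaces appear in the theorems.

\begin{definition}\label{def:sing}
An irreducible surface in $\Pp^4$ is a \emph{general surface of $\Pp^4$} if
it has finitely many singular points, at each of which it consists of two
smooth transversal branches. An irreducible surface in $\Pp^3$ has
\emph{ordinary singularities} if at each singular point it has, in suitable
analytic coordinates, one of the equations
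\[
z_1z_2=0,\qquad z_1z_2z_3=0,\qquad z_1^2=z_2^2z_3.
\]
The points of the last type, finite in number, are the \emph{pinch points}.
\end{definition}

From now on $\Sigma\subset\Pp^r$ is a surface as in Theorem~\ref{thm:one} or
Theorem~\ref{thm:two}, $d\geq2$ is its degree, and $\nu\colon X\to\Sigma$ is
its normalization. The surface $X$ is smooth. A pinch point has a single
preimage, near which $\nu$ is given by
\begin{equation}\label{eq:pinch}
(u,t)\longmapsto (z_1,z_2,z_3)=(ut,u,t^2).
\end{equation}
At every other point $x\in X$ the map $\nu$ is an immersion, and we write
$T_x\subset\Pp^r$ for the tangent plane to the corresponding branch of
$\Sigma$.

\subsection{Projections}\label{SS:proj}
Let $V$ be the space of linear forms on $\Pp^r$, and let $U\subset V^3$ be
the dense open set of triples $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ with no
common zero on $\Sigma$. Such a triple defines a projection, whose centre
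$\Lambda=\{\sigma_0=\sigma_1=\sigma_2=0\}$ has codimension $3$. Composing
with $\nu$ we get a finite flat morphism of degree $d$,
\[
\psi=\psi_\sigma\colon X\longrightarrow\Pp^2 .
\]
Its \emph{ramification curve} $R\subset X$ is the divisor of zeros of the
Jacobian determinant, and its \emph{branch curve} is $B=\psi(R)$. We will
see that for general $\sigma$ the map $\nu$ embeds $R$, so that $R$ may
equally be regarded as a curve on $\Sigma$.

Let $n(x)=n_\sigma(x)$ be the length at $x$ of the scheme-theoretic fibre of
$\psi$ through $x$. These lengths add up to $d$ on each fibre, and $x\in R$
if and only if $n(x)\geq2$. The ramification point $x$ is \emph{simple} if
$n(x)=2$ and \emph{double} if $n(x)=3$.

If $r=3$, then $\Lambda$ is a point $p$, and the fibres of $\psi$ are the
schemes $\nu^{-1}(\ell)$, where $\ell$ is a line through $p$. The line is
\emph{bitangent} (respectively, \emph{tritangent}) if this fibre contains at
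least two (respectively, three) ramification points. It is an
\emph{asymptotic tangent} if the fibre contains a point $x$ with
$n(x)\geq3$, and a \emph{simple} one if this point is unique and $n(x)=3$.

\begin{lemma}\label{lem:general}
For general $\sigma\in U$:
\begin{itemize}
\item[(i)] the differential of $\psi$ is nowhere zero;
\item[(ii)] $\nu$ is an immersion at every point $x$ with $n(x)\geq3$;
\item[(iii)] $\nu$ is injective on $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is an immersion at $x$. Then $d\psi_x$ has rank
$2$, $1$ or $0$ according as $\Lambda\cap T_x$ is empty, a point or a line.
In the last case the restrictions of $\sigma_0,\sigma_1,\sigma_2$ to $T_x$
form a $3\times3$ matrix of rank $1$, which is a condition of codimension
$4$ on $\sigma$. As $\dim X=2$, a general $\sigma$ satisfies it at no
point $x$.

Suppose next that $\nu(x)$ is one of the finitely many pinch points. For
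general $p$, the function $z_1$ is a local coordinate on the line joining
$p$ to $\nu(x)$, so this line has local equations $z_2=z_1\alpha(z_1)$,
$z_3=z_1\beta(z_1)$. By \eqref{eq:pinch}, the ideal of the fibre of $\psi$
at $x$ is
\[
(u-ut\alpha,\ t^2-ut\beta)=(u,t^2).
\]
Thus $d\psi_x\neq0$ and $n(x)=2$. This proves (i) and (ii).

Assertion (iii) is trivial if $\Sigma$ is smooth. Otherwise, consider the
pairs $x\neq x'$ with $\nu(x)=\nu(x')$. If $x,x'\in R$, then $\Lambda$ meets
both $T_x$ and $T_{x'}$. In $\Pp^4$ there are finitely many pairs, and a
general line $\Lambda$ misses all these planes. In $\Pp^3$ the pairs form a
family of dimension $1$, so the lines $T_x\cap T_{x'}$ sweep out at most a
surface, which a general point $p$ avoids.
\end{proof}

\section{Ramification and branch curves}\label{S:branch}

In this section $\sigma$ is as in Lemma~\ref{lem:general}.

\subsection{The slope}\label{SS:slope}
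Fix $y\in B$, let $x_1,\dots,x_k$ be the points of $R$ over $y$, and put
$n_i=n(x_i)\geq2$. By Lemma~\ref{lem:general}(i) we can choose the
coordinates of $\Pp^2$ so that $y=[1,0,0]$ and, setting
\[
f=\sigma_1/\sigma_0,\qquad g=\sigma_2/\sigma_0,
\]
the function $f$ on $X$ has nonzero differential at every $x_i$. Take
analytic coordinates $(u,t)$ centred at $x_i$, with $u=f$. Then
\[
\psi(u,t)=(u,g(u,t)),
\]
and $g(0,t)$ vanishes to order exactly $n_i$ at $t=0$. Denoting partial
derivatives by subscripts, $R$ has equation $g_t=0$, and therefore
\begin{equation}\label{eq:slope}
dg=g_u\,du\quad\text{along } R.
\end{equation}
In other words, $g_u$ is the slope of the branch curve.

The fibre of $R$ over $y$ is defined by $u=g_t=0$, so its algebra is
\[
A=\prod_{i=1}^k\C[t]/(t^{n_i-1}).
\]
A function which is holomorphic near $x_1,\dots,x_k$ has a class in $A$,
obtained by setting $u=0$ and truncating in each of the $k$ charts. We let
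$m\in A$ be the class of $g_u$.

\subsection{Nodes and cusps}
The shape of $B$ at $y$ can be read off from $A$ and $m$.

\begin{proposition}\label{prop:local}
Assume that $1$ and $m$ span $A$ as a vector space. Then the scheme $R$ is
smooth at $x_1,\dots,x_k$, and one of the following holds:
\begin{itemize}
\item[(a)] $k=1$, $n_1=2$, and $B$ is smooth at $y$;
\item[(b)] $k=2$, $n_1=n_2=2$, and $B$ has a node at $y$;
\item[(c)] $k=1$, $n_1=3$, and $B$ has an ordinary cusp at $y$.
\end{itemize}
In cases {\rm (a)} and {\rm (b)}, $\psi|_R$ is an immersion at the
points $x_i$.
\end{proposition}

\begin{proof}
Since $\sum(n_i-1)=\dim A\leq2$, the numbers $k$ and $n_i$ are as listed.
Since $\psi$ is finite, the germ of $B$ at $y$ is the union of the images of
the germs of $R$ at the $x_i$.

If $n_i=2$, then $g_{tt}(x_i)\neq0$. So $R$ is smooth at $x_i$, with local
coordinate $u$, and $\psi$ maps it isomorphically onto a smooth branch,
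whose slope is $g_u(x_i)$ by \eqref{eq:slope}. This settles (a). In case (b)
the vectors $1=(1,1)$ and $m=(g_u(x_1),g_u(x_2))$ span $A=\C\times\C$. The
two slopes are thus different, and $y$ is a node.

In case (c), $1$ and $m$ span $\C[t]/(t^2)$, which means that
$g_{ut}(x_1)\neq0$. So $R$ is smooth at $x_1$, with local coordinate $t$.
As $g_t(0,t)$ has order $2$, solving $g_t=0$ for $u$ shows that $u$ has
order $2$ along $R$. Put $c=g_u(x_1)$. Then $g_u-c$ has order $1$ along $R$,
again because $g_{ut}(x_1)\neq0$. By \eqref{eq:slope}, the form
$d(g-cu)=(g_u-c)\,du$ has order $2$. Hence the affine coordinates $f$ and
$g-cf$ of the plane have orders $2$ and $3$ along $R$, and $y$ is an
ordinary cusp.
\end{proof}

\subsection{Irreducibility}
By the Hodge index theorem \cite[V.1.9, V.1.9.1]{Ha}, the intersection form
on numerical classes of divisors on $X$ has exactly one positive eigenvalue.
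In particular, two curves of positive self-intersection cannot be disjoint.

\begin{proposition}\label{prop:irred}
If the scheme $R$ is smooth, then $R$ and $B$ are irreducible curves.
\end{proposition}

\begin{proof}
Since $d\geq2$ and $\Pp^2$ is simply connected, $R$ is not empty. By the
Hurwitz formula $R\sim K_X+3H$, where $H$ is the pull-back of a line. Let
$C$ be a component of $R$, of genus $g_C$. It is disjoint from the other
components, so $C^2=R\cdot C=K_X\cdot C+3H\cdot C$. As $H\cdot C\geq1$, the
genus formula gives
\[
2C^2=(C^2+K_X\cdot C)+3H\cdot C=2g_C-2+3H\cdot C>0.
\]
The components of $R$ are thus disjoint curves of positive
self-intersection, so there is only one.
\end{proof}

\section{Moving the projection}\label{S:moving}

\subsection{Persistence of fibres}
We use generic smoothness in the following form \cite[III.10.7]{Ha}: a
morphism $W\to U$ of smooth complex varieties is a submersion at all points
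lying over some dense Zariski open subset of $U$ (there may be no such
points).

\begin{lemma}\label{lem:persist}
A general $\sigma\in U$ has the following property. Let $x_1,\dots,x_k$ be
distinct points of a fibre of $\psi_\sigma$, and let $\tau\in V^3$. Then
there are holomorphic arcs $x_i(s)$ in $X$, with $x_i(0)=x_i$, such that for
all small $s\in\C$ the points $x_1(s),\dots,x_k(s)$ lie in one fibre of
$\psi_{\sigma+s\tau}$ and
\[
n_{\sigma+s\tau}(x_i(s))\geq n_\sigma(x_i),\qquad i=1,\dots,k.
\]
\end{lemma}

\begin{proof}
For each sequence of positive integers $n_1,\dots,n_k$ with sum at most $d$,
consider the subset of $U\times X^k$ defined by
\[
\psi_\sigma(x_1)=\dots=\psi_\sigma(x_k),\qquad
n_\sigma(x_i)\geq n_i\quad(i=1,\dots,k).
\]
It is Zariski closed. Indeed, if $I\subset\Oc_{X,x}$ is the ideal of the
fibre through $x$, then by Nakayama's lemma $n_\sigma(x)\geq n$ is
equivalent to $\dim\Oc_{X,x}/(I+\mathfrak m_x^n)\geq n$, which is a rank
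condition on the Taylor coefficients of $\psi_\sigma$ at $x$.

Partition each of these finitely many sets into finitely many smooth,
locally closed subvarieties. By generic smoothness, there is a dense open
subset of $U$ over which all the pieces project submersively to $U$. Take
$\sigma$ in this subset and $n_i=n_\sigma(x_i)$. The piece containing
$(\sigma,x_1,\dots,x_k)$ has a local holomorphic section through this point.
Restricting the section to the line $\sigma+s\tau$ gives the arcs.
\end{proof}

The properties in Lemmas~\ref{lem:general} and~\ref{lem:persist} are
unaffected by a change of coordinates in $\Pp^2$, that is, they depend only
on the centre $\Lambda$. They are therefore compatible with the choices made
in \S\ref{SS:slope}.

\subsection{The first-order computation}
We now verify the hypothesis of Proposition~\ref{prop:local}.

\begin{proposition}\label{prop:key}
Let $\sigma$ be as in Lemmas~\ref{lem:general} and~\ref{lem:persist}. Then,
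for every $y\in B$, the elements $1$ and $m$ span $A$.
\end{proposition}

\begin{proof}
Let $M\subset A$ be the span of $1$ and $m$, and let
$L=\{\lambda/\sigma_0:\lambda\in V\}$ be the space of affine linear
functions, pulled back to $X$. We claim that, on taking classes in $A$,
\begin{equation}\label{eq:claim}
\gamma-m\varphi\in M\qquad\text{for all }\varphi,\gamma\in L.
\end{equation}

Apply Lemma~\ref{lem:persist} with
$\tau=(0,\sigma_0\varphi,\sigma_0\gamma)$, that is, to the projections
$(f+s\varphi,\,g+s\gamma)$. Let $(a(s),b(s))$ be the common image of the
points $x_i(s)$; thus $a(0)=b(0)=0$. Fix $i$ and work in the coordinates
$(u,t)$ at $x_i$. By the implicit function theorem, the equation
$u+s\varphi(u,t)=a(s)$ can be solved as $u=w(s,t)$, where
\[
w(0,t)=0,\qquad w_s(0,t)=a'(0)-\varphi(0,t).
\]
For fixed $s$, the fibre over $(a(s),b(s))$ is cut out on the smooth curve
$u=w(s,t)$ by the function $g+s\gamma-b(s)$. It has length at least $n_i$ at
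$x_i(s)$. So, if $t_i(s)$ is the $t$-coordinate of $x_i(s)$,
\[
g(w,t)+s\gamma(w,t)-b(s)=(t-t_i(s))^{n_i}E(s,t)
\]
with $E$ holomorphic. Differentiating with respect to $s$ at $s=0$ gives
\[
g_u(0,t)\bigl(a'(0)-\varphi(0,t)\bigr)+\gamma(0,t)-b'(0)\equiv0
\pmod{t^{n_i-1}}.
\]
The constants $a'(0)$ and $b'(0)$ do not depend on $i$. Hence
$\gamma-m\varphi=b'(0)-a'(0)m$ in $A$, which proves \eqref{eq:claim}.

Now let $h\in L$ be general. By Lemma~\ref{lem:general}(iii) it takes
distinct values at $x_1,\dots,x_k$, and by Lemma~\ref{lem:general}(ii) we
have $h_t(x_i)\neq0$ whenever $n_i\geq3$. Its class therefore generates each
factor of $A$, and $A=\C[h]$ by the Chinese remainder theorem. Taking
$(\varphi,\gamma)=(0,h)$ and $(\varphi,\gamma)=(-h,0)$ in \eqref{eq:claim},
we get $h\in M$ and $hm\in M$, that is, $hM\subset M$. Since $1\in M$, all
powers of $h$ lie in $M$, and $M=A$.
\end{proof}

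\section{The proof of the two theorems}\label{S:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
A general projection satisfies Lemmas~\ref{lem:general}
and~\ref{lem:persist}. By Proposition~\ref{prop:key},
Proposition~\ref{prop:local} applies at every point of $B$. Thus $R$ is
smooth, and the singular points of $B$ are nodes and ordinary cusps, with
the stated ramification over them. By Proposition~\ref{prop:irred}, $R$ and
$B$ are irreducible.

The map $\nu|_R$ is injective by Lemma~\ref{lem:general}(iii). It is an
immersion at the simple ramification points because $\psi|_R$ is, and at the
double ones by Lemma~\ref{lem:general}(ii). So the curve
$\nu(R)\subset\Sigma$ is isomorphic to $R$, hence smooth and irreducible.

Finally, let $r=3$. By the definitions in \S\ref{SS:proj} and the list in
Proposition~\ref{prop:local}, a line through $p$ is bitangent exactly in
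case (b), and then it is not tritangent. It is an asymptotic tangent exactly
in case (c), and then it is simple.
\end{proof}

\begin{remark}
Definition~\ref{def:sing} was used only to know that $X$ is smooth and to
prove Lemma~\ref{lem:general}. The conclusions of Theorem~\ref{thm:one}
therefore hold for any irreducible projective surface of degree at least $2$
whose normalization is smooth and whose general projection has the three
properties in that lemma.
\end{remark}

\begin{thebibliography}{BE2}

\bibitem[AO]{AO} A.~Alzati, G.~Ottaviani, The theorem of Mather on generic
projections in the setting of algebraic geometry, {\em Manuscripta Math.},
{\bf 74} (1992), 391--412.

\bibitem[BE1]{BE1} R.~Beheshti, D.~Eisenbud, Fibers of generic projections,
{\em Compos. Math.}, {\bf 146} (2010), 435--456.

\bibitem[BE2]{BE2} R.~Beheshti, D.~Eisenbud, Fibers of projections and
submodules of deformations, arXiv:0911.3924.

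\bibitem[BK]{BK} J.~W.~Bruce, N.~P.~Kirk, Generic projections of stable
maps, {\em Bull. London Math. Soc.}, {\bf 32} (2000), 718--728.

\bibitem[CF]{CF} C.~Ciliberto, F.~Flamini, On the branch curve of a general
projection of a surface to a plane, {\em Trans. Amer. Math. Soc.},
{\bf 363} (2011), 3457--3471; arXiv:0811.0467.

\bibitem[En]{En} F.~Enriques, {\em Le superficie algebriche}, Zanichelli,
Bologna, 1949.

\bibitem[GP]{GP} L.~Gruson, C.~Peskine, On the smooth locus of aligned
Hilbert schemes, the $k$-secant lemma and the general projection theorem,
{\em Duke Math. J.}, {\bf 162} (2013), 553--578; arXiv:1010.2399.

\bibitem[Ha]{Ha} R.~Hartshorne, {\em Algebraic Geometry}, Graduate Texts in
Mathematics, {\bf 52}, Springer, New York, 1977.

\bibitem[KK]{KK} V.~S.~Kulikov, Vik.~S.~Kulikov, Generic coverings of the
plane with A-D-E-singularities, {\em Izv. Math.}, {\bf 64} (2000),
1153--1195.

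\bibitem[Ku1]{Ku1} Vik.~S.~Kulikov, On Chisini's conjecture,
{\em Izv. Math.}, {\bf 63} (1999), 1139--1170.

\bibitem[Ku2]{Ku2} Vik.~S.~Kulikov, On finite covers of projective spaces,
generic outside of codimension three, arXiv:2610.36908.

\bibitem[Ma]{Ma} J.~N.~Mather, Generic projections, {\em Ann. of Math.},
{\bf 98} (1973), 226--245.

\bibitem[Ra]{Ra} Z.~Ran, Unobstructedness of filling secants and the
Gruson--Peskine general projection theorem, {\em Duke Math. J.}, {\bf 164}
(2015), 697--722; arXiv:1302.0824.

\end{thebibliography}
\end{document}
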